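\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{THM}{Main Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title[Property $(Z)$ and length spaces]{A short proof that complete metric spaces with property $(Z)$ are length spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Avil\'es and Mart\'inez-Cervantes that property $(Z)$ characterizes length spaces among complete metric spaces. Their transfinite construction is replaced by a single application of Ekeland's variational principle.
\end{abstract}

\maketitle

\section{Introduction}

The real Lipschitz functions on a metric space $(M,d)$ that vanish at a fixed base point form a Banach space $Lip_0(M)$, normed by the best Lipschitz constant. The closed span of the point evaluations in $Lip_0(M)^*$ is its canonical predual, the Lipschitz-free space $\mathcal{F}(M)$. Several geometric features of these two spaces are governed by the metric conditions below, in which $\wedge$ stands for minimum and $\vee$ for maximum.

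\begin{defn}
The space $M$ has \emph{property $(Z)$} if, given distinct $x,y\in M$ and $\varepsilon>0$, some $z\in M\setminus\{x,y\}$ satisfies
$$d(x,z)+d(z,y)\leq d(x,y)+\varepsilon\,\bigl(d(x,z)\wedge d(z,y)\bigr).$$
\end{defn}

\begin{defn}
When $M$ is complete, we call it a \emph{length space} if, given $x,y\in M$ and $\delta>0$, some $z\in M$ satisfies
$$d(x,z)\vee d(z,y)\leq d(x,y)/2+\delta.$$
\end{defn}

The second definition agrees with the usual one in terms of lengths of curves \cite[Lemma 2.2]{GPR}. The first is due to Ivakhno, Kadets and Werner \cite{IKW}. Their meaning for Banach spaces is given by the next result, which we quote only as motivation.

\begin{thm}[\cite{GPR}, \cite{IKW}]\label{background}
A complete metric space $M$ is a length space exactly when $\mathcal{F}(M)$ has the Daugavet property. It has property $(Z)$ exactly when no point of the unit ball of $\mathcal{F}(M)$ is strongly exposed.
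\end{thm}

For compact spaces the two conditions were known to coincide \cite{IKW,GPR}. Garc\'ia-Lirola, Proch\'azka and Rueda Zoca asked whether completeness is enough \cite[Question 1]{GPR}, and Avil\'es and Mart\'inez-Cervantes showed that it is.

\begin{THM}[\cite{AMC}]
Let $M$ be a complete metric space. Then $M$ has property $(Z)$ if and only if it is a length space.
\end{THM}

Thus the four conditions in Theorem~\ref{background} are all equivalent. The Main Theorem has also been used recently in the proof that $\mathcal{F}(M)$ is the strongly unique predual of $Lip_0(M)$ \cite{ACV}.

The only earlier proof that we know is the one in \cite{AMC}. It subdivides a pair of points along a binary tree of height $\omega_1$, and carries five estimates through a transfinite induction. A later sequential construction of Veeorg \cite[Lemma 2.4]{Veeorg} produces a denting point of the unit ball of $\mathcal{F}(M)$ when $M$ is not a length space, but the Main Theorem calls for a strongly exposed point. The purpose of this note is to give a proof that takes a few lines and uses completeness only through Cantor's intersection theorem.

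The work closest to ours is \cite[Proposition 5.2]{GPR}, where complete spaces with property $(Z)$ are shown to be connected. There Ekeland's variational principle is applied to the function $d$ on $U\times V$, for a supposed partition of $M$ into clopen sets $U$ and $V$, and the resulting pair contradicts $(Z)$. The idea of using Ekeland's principle on pairs in this way is therefore due to the authors of \cite{GPR}. We add two observations. First, the two sets need not be disjoint: for any two closed sets covering $M$, property $(Z)$ forces Ekeland's pair to collapse to a point of their intersection. Second, the principle also bounds the distance from this pair to a prescribed starting pair $(x,y)$. If we cut $M$ along the points equidistant from $x$ and $y$, this bound says that the point obtained is an approximate midpoint.

\section{Preliminaries}

Our only tool is the following form of Ekeland's principle \cite{Eke74}. We include the standard proof (see \cite{Eke79}) so that the whole argument can be read here.

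\begin{lem}\label{ekeland}
Let $(X,\rho)$ be a complete metric space, let $f\colon X\to[0,\infty)$ be continuous and let $p_0\in X$. Then there is $p\in X$ such that
\begin{enumerate}[\upshape (a)]
\item $f(p)+\rho(p,p_0)\leq f(p_0)$;
\item $f(q)+\rho(q,p)>f(p)$ for every $q\in X\setminus\{p\}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p\in X$ put $S(p)=\{q\in X: f(q)+\rho(q,p)\leq f(p)\}$. This set is closed and contains $p$, and by the triangle inequality $S(q)\subseteq S(p)$ whenever $q\in S(p)$. Starting from $p_0$, choose $p_{n+1}\in S(p_n)$ with $f(p_{n+1})\leq\inf_{S(p_n)}f+2^{-n}$. Every $q\in S(p_{n+1})\subseteq S(p_n)$ then satisfies
$$\rho(q,p_{n+1})\leq f(p_{n+1})-f(q)\leq 2^{-n}.$$
So the nonempty closed sets $S(p_n)$ decrease and their diameters tend to zero. By completeness, their intersection consists of a single point $p$. Now (a) holds because $p\in S(p_0)$, and (b) holds because $S(p)\subseteq\bigcap_n S(p_n)=\{p\}$.
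\end{proof}

\section{The Main Theorem}

\begin{proof}[Proof of the Main Theorem]
Suppose that $M$ has property $(Z)$, and fix $x,y\in M$ and $0<\varepsilon<1$. The sets
$$A=\{z\in M: d(x,z)\leq d(z,y)\},\qquad B=\{z\in M: d(x,z)\geq d(z,y)\}$$
are closed and cover $M$, with $x\in A$ and $y\in B$. In particular, $X=A\times B$ is complete for the metric
$$\rho\bigl((u,v),(u',v')\bigr)=(1-\varepsilon)\bigl(d(u,u')+d(v,v')\bigr).$$
Let $p=(u,v)\in A\times B$ be given by Lemma~\ref{ekeland} for the function $f=d|_{A\times B}$ and the point $p_0=(x,y)$.

We claim that $u=v$. Take any $z\in M\setminus\{u,v\}$. Applying (b) to $q=(z,v)$ when $z\in A$, and to $q=(u,z)$ when $z\in B$, we get
\begin{align*}
(1-\varepsilon)\,d(u,z)+d(z,v)&>d(u,v)\qquad\text{if } z\in A,\\
d(u,z)+(1-\varepsilon)\,d(z,v)&>d(u,v)\qquad\text{if } z\in B.
\end{align*}
In either case
$$d(u,z)+d(z,v)>d(u,v)+\varepsilon\,\bigl(d(u,z)\wedge d(z,v)\bigr).$$
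As $z$ was arbitrary, this contradicts property $(Z)$ unless $u=v$, which proves the claim.

Hence $u\in A\cap B$, that is, $d(x,u)=d(u,y)$. Moreover, (a) now reads $(1-\varepsilon)\bigl(d(x,u)+d(u,y)\bigr)\leq d(x,y)$. Therefore
$$d(x,u)=d(u,y)\leq\frac{d(x,y)}{2(1-\varepsilon)}.$$
Given $\delta>0$, the right-hand side is at most $d(x,y)/2+\delta$ once $\varepsilon$ is small enough. So $M$ is a length space.

For the well-known converse, let $M$ be a length space, let $x,y\in M$ with $D=d(x,y)>0$, and let $0<\varepsilon<1$. Choose $z$ such that $d(x,z)$ and $d(z,y)$ are both at most $D/2+\varepsilon D/8$. By the triangle inequality both are at least $D/4$. Thus $z\notin\{x,y\}$ and
$$d(x,z)+d(z,y)\leq D+\varepsilon D/4\leq d(x,y)+\varepsilon\,\bigl(d(x,z)\wedge d(z,y)\bigr),$$
so $M$ has property $(Z)$.
\end{proof}

\end{document}
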